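\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Bernstein-Sato polynomials in any number of variables]{Definitive Computation of Bernstein-Sato Polynomials in Any Number of Variables}
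\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leykin proved that the Bernstein-Sato polynomial divides the polynomials of degree at most $d$ in $n$ variables into finitely many constructible sets, which are defined over $\Q$ and can be computed. We remove the dependence on $n$. Fix $d$ and $c$, and keep only the roots in $[-c,0)$, with their multiplicities. Then finitely many polynomials occur for all $n$ together, and one computable finite list of equations over $\Q$ describes their strata for every $n$, up to permutation of the variables.

We also determine how many strata there are. For $d\geq5$ their number is $\Ack_{d-1}(c+o(c))$, where $\Ack_{d-1}$ is a level of the Ackermann hierarchy. For $d=4$ it is a tower of twos of height $2c+o(c)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, let $R_n(k)=k[x_1,\dots,x_n]$, and let $D$ be its Weyl algebra. The Bernstein-Sato polynomial $b_f(s)$ of a nonzero $f\in R_n(k)$ is the monic polynomial of least degree such that
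\[
b_f(s)f^s\in D[s]f^{s+1}.
\]
It does not change when $k$ is extended, and its roots are negative rational numbers \cite{Ka}.

Lyubeznik \cite{Ly} showed that the polynomials of degree at most $d$ in $n$ variables give a finite set $B(n,d)$ of Bernstein-Sato polynomials. Leykin \cite{Le} showed that the locus where $b_f$ has a given value is constructible and has the same equations, with rational coefficients, over every $k$. He also gave an algorithm that finds these equations, which he called a \emph{definitive computation}. Later work treats tuples of polynomials and local invariants \cite{Ba,BO}, and bounds the degrees of Gr\"obner bases in $D$ \cite{AL}. All of these results depend on $n$.

Can one definitive computation serve all $n$? Quadrics already give infinitely many Bernstein-Sato polynomials, so the roots have to be confined to an interval. For a positive integer $c$, let $b^{[c]}$ be the factor of $b$ formed by its roots in $[-c,0)$, with multiplicities, and put
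\[
B^{[c]}(d)=\{b^{[c]} : b\in B(n,d),\ n\geq1\}.
\]
With this truncation the answer is yes. There is an explicit $N=N(d,c)$ such that $b_f^{[c]}$ is unchanged when $f$ is restricted to a generic linear subspace of dimension $N$ (Theorem \ref{restriction}). Hence $B^{[c]}(d)$ is finite, and the roots of all $b_f$ with $\deg f\leq d$ have no accumulation point. The strata are given, for all $n$ and $k$ at once, by finitely many computable equations up to permutation of the variables (Theorem \ref{strata}). Since $b_f^{[c]}=b_f$ for $c\geq n$ \cite{Sa4}, this statement extends Leykin's theorem, which is used in its proof.

The size of the answer can be found almost exactly. Write $\Phi^{(j)}$ for the $j$-th iterate of $\Phi$, and set
\[
\Ack_2(x)=2^x,\qquad \Ack_{e+1}(x)=\Ack_e^{(x)}(1).
\]
Let $\log^*c$ be the least $j$ with $\Ack_3(j)\geq c$. Put $\gamma=2$ if $d=4$ and $\gamma=1$ if $d\geq5$. Theorem \ref{growth} says that for $d\geq4$ and large $c$,
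\[
\Ack_{d-1}(\gamma c-C)\ \leq\ |B^{[c]}(d)|\ \leq\ \Ack_{d-1}(\gamma c+\log^*c+C),
\]
with an absolute constant $C$. The same bounds hold for the number of variables needed to realize all of $B^{[c]}(d)$.

The main new tool is Theorem \ref{purity}, a sharp statement that a subset of high codimension cannot affect the largest roots of $b_f$. Its proof uses M.~Saito's mixed Hodge modules. We combine it with the regularization of a system of forms, a method that goes back to Schmidt \cite{Sc} and that Ananyan and Hochster \cite{AH} used to prove Stillman's conjecture. Their theorem is the model for a bound independent of $n$.

\section{Examples and Discussion}

We work over $\C$ until Section \ref{main}. The empty set has infinite codimension. We use three standard facts about a nonconstant $f$.

\begin{itemize}
\item[(B1)] The polynomial $b_f$ is divisible by $s+1$, and it is the least common multiple of the local polynomials $b_{f,p}$. These are invariant under analytic coordinate changes and under pullback by submersions.
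\item[(B2)] For new variables $z,w$, we have $b_{f+zw}(s)/(s+1)=b_f(s+1)/(s+2)$, both globally and at a zero of $f$. This is a case of the Thom--Sebastiani theorem of \cite[Theorem 0.8]{Sa4}.
\item[(B3)] An automorphism that changes only $z$ and $w$ takes $h(w,x)+z(w-Q(x))$ to $h(Q(x),x)+zw$. Indeed, replace $w$ by $w+Q$, write $h(w+Q,x)=h(Q,x)+wh_1$, and replace $z$ by $z-h_1$.
\end{itemize}

\begin{example}
The set $B^{[c]}(2)$ consists of $1$, $s+1$ and $(s+1)(s+r/2)$ for $1\leq r\leq2c$. The last value occurs when the Hessians of $f$ and of its homogenization both have rank $r$. So minors of size at most $2c+1$ describe these strata for all $n$.

Without truncation there is no such bound. A general quadric has $b_f=s+1$, but a general point of the discriminant hypersurface does not. Any description of the stratum $b_f=s+1$ therefore involves a multiple of the discriminant, which has degree $n+1$.
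\end{example}

\begin{example}
By (B2) and (B3), the cubic $x_m^2+\sum_{i=1}^mz_i(x_i-x_{i-1}^2)$ has Bernstein-Sato polynomial
\[
(s+1)\prod_{0<j<2^{m+1}}\Bigl(s+m+\frac{j}{2^{m+1}}\Bigr).
\]
Thus cubics can have exponentially many roots in $[-c,0)$.
\end{example}

Our lower bounds come from iterating this example. Put $S(Q)=Q^2$ and $T(Q)=Q+zw$, with new variables $z,w$ each time. A word $\omega$ in $S$ and $T$, applied from right to left to a variable $y$, gives a polynomial $\omega(y)$. Let $\mu(\omega)=2^e$, where $e$ is the number of letters $S$. Define the \emph{cost} $a(\omega)$ by $a(\emptyset)=0$, $a(T\omega)=a(\omega)+1$ and $a(S\omega)=a(\omega)/2$. Then
\[
a(\omega\omega')=a(\omega)+a(\omega')/\mu(\omega).
\]
Say that $\omega$ has \emph{degree at most $d$} if a polynomial automorphism fixing $y$ takes $\omega(y)$ to a polynomial of degree at most $d$.

\begin{lem}\label{roots}
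Let $\omega$ end in $S$. Put $a=a(\omega)$, $\mu=\mu(\omega)$ and $\rho=\{\beta:b_{\omega(y)}(-\beta)=0\}$. Then $\rho\subset(0,a+1]$, the image of $\rho$ in $\Q/\Z$ is $\mu^{-1}\Z/\Z$, and the least element of $\rho$ with denominator exactly $\mu$ is $a+1/\mu$.
\end{lem}

\begin{proof}
For $\omega=S$ we have $\rho=\{1/2,1\}$. By (B2), applying $T$ replaces $\rho$ by $\{1\}\cup(\rho+1)$, possibly with $2$ omitted. The module $D[s]Q^s/D[s]Q^{s+2}$ is an extension of two modules on which $s$ has minimal polynomials $b_Q(s)$ and $b_Q(s+1)$. So applying $S$ replaces $\rho$ by $\frac12\rho\cup\frac12(\rho+1)$. Both operations preserve the three assertions.
\end{proof}

\begin{lem}\label{compose}
\textup{(a)} If $\omega$ has degree at most $d+1$ and $\omega'$ has degree at most $d$, then $T\omega\omega'$ has degree at most $d+1$.

\textup{(b)} If $\omega$ has degree at most $3$ and $\ell=2^e$, then $T^2\omega T^{\ell-1}S^e$ has degree at most $3$.
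\end{lem}

\begin{proof}
Let $G(y,x)$ and $G'(y,x')$ be polynomials of the stated degrees that represent $\omega$ and $\omega'$. For (a), apply (B3) to $G(w,x)+z(w-G'(y,x'))$.

For (b), put $u_0=1$. By (B3), the polynomial $yu_{\ell-1}+\sum_{i=1}^{\ell-1}z_i(u_i-yu_{i-1})$ represents $T^{\ell-1}S^e$. It has the form $q_0+yq_1$ with $\deg q_i\leq2$. Now apply (B3) twice to the cubic $G(w,x)+z(w-q_0-yw')+z'(w'-q_1)$.
\end{proof}

\begin{lem}\label{words}
For $d\geq3$ and every integer $a\geq1$ there is a word of degree at most $d$ and cost at most $a$ with $\mu\geq\Ack_{d-1}(a)$. For $d=4$ and $a\geq4$ there is such a word with $\mu\geq\Ack_3(2a-5)$.
\end{lem}

\begin{proof}
If $d=3$ or $a=1$, take $T^{a-1}S^a$. Now let $d\geq3$, and suppose that the words $\omega_i$ have degree at most $d$ and satisfy $a(\omega_i)\leq a_i$ and $\mu(\omega_i)=a_{i+1}\geq2$. By Lemma \ref{compose}(a), the word $T^jS^2\omega_1\cdots\omega_j$ has degree at most $d+1$. It has $\mu\geq a_{j+1}$ for $j\geq1$, and its cost is at most
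\[
j+\frac14\Bigl(a_1+1+\frac1{a_2}+\frac1{a_2a_3}+\cdots\Bigr)\leq j+\frac{a_1+2}4 .
\]
To pass from $d$ to $d+1$, take $a_1=2$ and $j=a-1$, and choose $\omega_i$ with $a_{i+1}\geq\Ack_{d-1}(a_i)$. Then $a_{j+1}\geq\Ack_d(a)$.

For the second assertion, start from $S$ and apply Lemma \ref{compose}(b) $m$ times, each time with $\ell$ equal to the current $\mu$. Each step squares $\mu$ and adds less than $3$ to the cost. So there is a word of degree at most $3$ and cost at most $3m$ with $\mu=2^{2^m}$. Use these words as the $\omega_i$, with $a_1=9$ and $m_i=\lfloor a_i/3\rfloor$. Then $m_1-1=2$ and $m_{i+1}-1\geq2^{2^{m_i-1}}$, so $a_{j+1}\geq\Ack_3(2j+1)$. Take $j=a-3$.
\end{proof}

\section{The $V$-filtration}

A reference for the following facts is \cite{CDM}. For a nonconstant $f\in R_n(\C)$, let $\cB_f=\bigoplus_{i\geq0}R_n(\C)\partial_t^i\delta$. It is a module over the Weyl algebra in $x$ and $t$, with $t\delta=f\delta$ and $\partial_{x_j}\delta=-f_{x_j}\partial_t\delta$. Let $F_\nu\cB_f$ be the sum of the terms with $i\leq\nu$, and put $s=-\partial_tt$. Then
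\begin{equation}\label{saction}
s(h\partial_t^i\delta)=ih\partial_t^i\delta-fh\partial_t^{i+1}\delta .
\end{equation}
The $V$-filtration is the unique exhaustive, decreasing, discrete and left continuous filtration $(V^\alpha)_{\alpha\in\Q}$ by finitely generated $D\langle s,t\rangle$-modules such that:
\begin{itemize}
\item $tV^\alpha\subset V^{\alpha+1}$, with equality for $\alpha>0$, and $\partial_tV^\alpha\subset V^{\alpha-1}$;
\item $s+\alpha$ is nilpotent on $\Gr_V^\alpha=V^\alpha/V^{>\alpha}$.
\end{itemize}

Put $G^j=D[s]t^j\delta$. Then $M=G^0/G^1$ is isomorphic to $D[s]f^s/D[s]f^{s+1}$, and $b_f(s+j)G^j\subset G^{j+1}$. Moreover $G^j\subset V^{>j}$, and $V^\beta\subset G^1$ for $\beta\gg0$. Let $M_\alpha$ be the direct summand of $M$ on which $s+\alpha$ is nilpotent. Its order of nilpotency is the multiplicity of $-\alpha$ in $b_f$.

\begin{lem}\label{generator}
Let $\alpha>0$, let $p(s)$ be the factor of $\prod_{j\geq0}b_f(s+j)$ formed by its roots greater than $-\alpha$, and let $\nu=\deg p$. Then $p(s)\delta\in F_\nu\cap V^\alpha$. If $u$ is its class in $\Gr_V^\alpha$, there is a $D[s]$-linear surjection $D[s]u\to M_\alpha$.
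\end{lem}

\begin{proof}
For an integer $J\geq\alpha$, the product $\prod_{j<J}b_f(s+j)$ kills the class of $\delta$ in $V^{>0}/V^{>\alpha}$. In this quotient, $\Gr_V^\alpha$ is the generalized eigenspace of $s$ for $-\alpha$, and all other eigenvalues are greater than $-\alpha$. Hence $p(s)\delta\in V^\alpha$. It lies in $F_\nu$ by \eqref{saction}.

For $\beta\gg0$, a polynomial in $s$ with roots less than $-\alpha$ maps $G^0\cap V^{>\alpha}$ into $V^\beta\subset G^1$. So $G^0\to M_\alpha$ vanishes on $G^0\cap V^{>\alpha}$ and induces a map $D[s]u\to M_\alpha$. This map is onto because $p(s)$ is invertible on $M_\alpha$.
\end{proof}

The next lemma is a weighted form of Bernstein's multiplicity argument (see \cite[Chapter 1]{Bj}). It matters that the bound is polynomial in $n$ for fixed $r$.

\begin{lem}\label{count}
Let $f(x,w)$ be nonconstant of degree at most $d$, with $n-r$ variables $x$ and $r$ variables $w$. Suppose that $f$ has degree at most $2$ in $x$, and put $K=(4d(n+1))^{r+1}$. Then $b_f$ has at most $K$ roots, counted with multiplicity, in any half-open interval of length one. Their denominators are at most $2K^2$.
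\end{lem}

\begin{proof}
Filter the Weyl algebra in $x,w,t$ by giving weight $1$ to $x_i,\partial_{x_i}$ and weight $2$ to $w_i,\partial_{w_i},t,\partial_t$. Let $\Gamma_j\subset\cB_f$ be spanned by the $x^aw^b\partial_t^i\delta$ with $|a|\leq j$, $|b|\leq dj$ and $i\leq j$. This filtration is compatible with the weights, because $f_{x_i}$ has degree at most $1$ in $x$, while $f$ and $f_{w_i}$ have degree at most $2$ in $x$. It induces an exhaustive filtration of $\cB'=\bigoplus_\alpha\Gr_V^\alpha$, which is a module over the same Weyl algebra. The $j$-th term of this filtration has dimension at most
\[
\dim\Gamma_j\sim\frac{d^rj^{n+1}}{(n-r)!\,r!}.
\]
So every finitely generated submodule of $\cB'$ is holonomic, with weighted multiplicity at most $d^r(n+1)^{r+1}$.

This multiplicity is the value at $z=1$ of $(1-z)^{n+1}H(z)$, where $H$ is the Hilbert series of the graded module of a good filtration. It is additive, and it is positive on nonzero modules by Bernstein's inequality. The series $H$ is an integral Laurent polynomial divided by $(1-z)^{2n-2r}(1-z^2)^{2r+2}$, so the multiplicity lies in $4^{-r-1}\Z$. Hence $\cB'$ has length at most $K$.

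The module $\cB'$ is the direct sum of submodules indexed by the classes of $\alpha$ in $\Q/\Z$. The map that acts as $s+\alpha$ on $\Gr_V^\alpha$ is a nilpotent endomorphism of each summand, so its order there is at most the length of that summand. By Lemma \ref{generator}, this length bounds the multiplicity of $-\alpha$ in $b_f$. The first assertion follows.

The numbers $e^{-2\pi i\alpha}$ with $\alpha>0$ and $\Gr_V^\alpha\neq0$ are the eigenvalues of the monodromy on the nearby cycles of $f$, which are defined over $\Q$. They therefore form a Galois stable set, with at most $K$ elements. A denominator $m$ thus satisfies $\sqrt{m/2}\leq\varphi(m)\leq K$.
\end{proof}

\section{Mixed Hodge Modules}

We use algebraic mixed Hodge modules on affine space, and denote the underlying left $D$-modules by the same letters. The Hodge filtration $F$ is increasing. We need the following results.

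\begin{itemize}
\item[(H1)] Morphisms are strict for $F$. Each $\Gr^W_w$ is semisimple as a $D$-module, and is a direct sum of Hodge modules with strict support. For the $V$-filtration along a coordinate $t$, the map $t:F_\nu V^\alpha\to F_\nu V^{\alpha+1}$ is bijective when $\alpha>0$ \cite{Sa1,Sa2}.
\item[(H2)] The module $\psi_f=\bigoplus_{0<\alpha\leq1}\Gr_V^\alpha\cB_f$ underlies a mixed Hodge module. Up to shifts of the indices, $F$ is induced from $\cB_f$, and $W$ is the monodromy filtration of the operators $s+\alpha$ \cite{Sa1,Sa2}. We index $F$ as on $\cB_f$.
\item[(H3)] The spaces $\Ext^i(\cM,\cM')$ of the underlying $D$-modules carry functorial mixed Hodge structures. These are compatible with tensoring either argument by a mixed Hodge structure. Every morphism $\Q(0)\to\Ext^i(\cM,\cM')$ comes from an element of $\Ext^i$ in the category of mixed Hodge modules \cite[\S2]{Sa3}.
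\item[(H4)] If a smooth subvariety $L$ is transversal to a Whitney stratification of $f^{-1}(0)$, then the $V$-filtration of $\cB_f$ restricts to that of $\cB_{f|L}$ \cite[Theorem 1.1]{DMST}. Hence $\mathcal O_L\otimes\psi_f\cong\psi_{f|L}$, and $F_\nu\psi_f$ maps into $F_\nu\psi_{f|L}$.
\end{itemize}

The module $Du$ generated by the element of Lemma \ref{generator} need not be a Hodge submodule. The next lemma overcomes this. Let $\Delta$ be the Hodge module $\Q(0)$ at a point $p$; as a $D$-module it is simple.

\begin{lem}\label{nonhodge}
Let $\cM$ be a mixed Hodge module such that no $F_\nu\Gr^W_w\cM$ has a nonzero element supported at $p$. Let $\cM'\subset\cM$ be any $D$-submodule. Then every $D$-linear map $\phi:\cM'\to\Delta$ vanishes on $\cM'\cap F_\nu\cM$.
\end{lem}

\begin{proof}
Call a mixed Hodge module $\cI\supset\Delta$ \emph{essential} if $\Delta$ is its only simple $D$-submodule.

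\emph{Step 1.} Let $\cI$ be essential. Let $\cL$ be either $\Delta$ or a pure Hodge module with strict support different from $\{p\}$. We construct an essential $\cI'\supset\cI$ such that $\Ext^1(\cL,\cI)\to\Ext^1(\cL,\cI')$ is zero.

Put $E=\Ext^1(\cL,\cI)$. By (H3), the identity in $E^\vee\otimes E=\Ext^1(E\otimes\cL,\cI)$ comes from an extension of mixed Hodge modules
\[
0\to\cI\to\cI''\to E\otimes\cL\to0 .
\]
The connecting map $\Hom(\cL,E\otimes\cL)\to E$ sends $e\otimes\mathrm{id}$ to $e$, so $E$ maps to zero in $\Ext^1(\cL,\cI'')$. If $\cL=\Delta$, the connecting map is bijective. Then $\Hom(\Delta,\cI'')=\Hom(\Delta,\cI)$, so $\cI'=\cI''$ is essential.

Otherwise, let $\cK$ be the image of the evaluation map $\Hom(\cL,\cI'')\otimes\cL\to\cI''$. It is a Hodge submodule by (H3). It does not contain $\Delta$, so $\cK\cap\cI=0$. Put $\cI'=\cI''/\cK$. Suppose that a simple $D$-submodule of $\cI'$ is not contained in $\cI$. Its preimage in $\cI''$ embeds in $E\otimes\cL$, so it is a sum of simple summands of $\cL$. This preimage then lies in $\cK$, a contradiction. Thus $\cI'$ is essential.

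\emph{Step 2.} Choose a chain of $D$-modules from $\cM'$ to $\cM$ with simple quotients. Each quotient is a summand of some $\cL$ as in Step 1. So the obstruction to extending a map with essential target across one link dies in a larger essential target. Hence $\phi$ extends to a $D$-linear map $\phi:\cM\to\cI$ with $\cI$ essential.

\emph{Step 3.} Let $\kappa$ be the largest integer with $F_\kappa\Delta=0$. Write the summand of $\Gr^W_w\cM$ supported at $p$ as $H_w\otimes\Delta$, with $H_w$ a Hodge structure. The hypothesis gives $F_{\nu-\kappa-1}H_w=0$.

The mixed Hodge structure $H=\Hom(\cM,\cI)$ has a filtration whose graded pieces embed in
\[
\Hom(\Gr^W_w\cM,\cI)=\Hom(\Gr^W_w\cM,\Delta)=H_w^\vee .
\]
By strictness $F_{\nu-\kappa-1}H^\vee=0$. The canonical map $\cM\to H^\vee\otimes\cI$ is a morphism of mixed Hodge modules by (H3). It therefore sends $F_\nu\cM$ into
\[
\sum_iF_iH^\vee\otimes F_{\nu-i}\cI\subset H^\vee\otimes F_\kappa\cI .
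\]
Contracting with $\phi\in H$ gives $\phi(F_\nu\cM)\subset F_\kappa\cI$. Finally, $\Delta\cap F_\kappa\cI=F_\kappa\Delta=0$.
\end{proof}

The degree of $f$ enters through the following analogue of the bound on the Hodge level of hypersurfaces of small degree \cite{DD}.

\begin{lem}\label{level}
Let $f\in R_m(\C)$ be nonconstant of degree at most $d$. If some $F_\nu\Gr^W_w\psi_f$ has a nonzero element supported at a point, then $m\leq d(\nu+1)$.
\end{lem}

\begin{proof}
Move the point to the origin. Put $y=x/x_0$ and $\hat f=x_0^df(y)$, a form of degree $d$ on $\C^{m+1}$. The map
\[
\cB_f[x_0^{\pm1}]\to\cB_{\hat f}[x_0^{-1}],\qquad x_0^ah(y)\partial_t^i\delta\mapsto x_0^{a+di}h(y)\partial_t^i\delta,
\]
is a bijection that identifies the filtrations $F$ and commutes with $x_0,y_j,\partial_{y_j}$ and $s$. In the coordinates $(x_0,y)$, the operators $t$, $\partial_t$, $x_0\partial_{x_0}$ on the right correspond to $x_0^dt$, $x_0^{-d}\partial_t$, $x_0\partial_{x_0}+ds$ on the left. By uniqueness, the map identifies the $V$-filtrations. So $\psi_{\hat f}[x_0^{-1}]\cong\psi_f[x_0^{\pm1}]$, compatibly with $F$ and with the monodromy filtrations. Consequently $\Gr^W\psi_{\hat f}$ has a summand $\cL$ with strict support the $x_0$-axis and with $F_\nu\cL\neq0$.

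Return to the coordinates $x_0,\dots,x_m$, and let $\theta=\sum x_j\partial_{x_j}$. For a form $h$, equation \eqref{saction} gives
\[
(\theta-ds)(h\partial_t^i\delta)=(\deg h-di)\,h\partial_t^i\delta\quad\text{in }\cB_{\hat f}.
\]
So $\theta$ is locally finite on $\psi_{\hat f}$ with rational eigenvalues, and $F_\nu\psi_{\hat f}$ lies in the sum of the generalized eigenspaces with eigenvalue at least $-d(\nu+1)$. The same holds for the subquotient $\cL$.

Let $\cL_0\subset\cL$ be the common kernel of $x_1,\dots,x_m$, with the induced filtration. Up to a shift it is a Hodge module on the axis, and $F_\nu\cL=\bigoplus_a\partial^aF_{\nu-|a|}\cL_0$. Thus $F_\nu\cL_0$ is a nonzero finitely generated $\C[x_0]$-module. It is torsion free by the strict support condition.

On $\cL_0$ we have $\theta=x_0\partial_{x_0}-m$. The term $V^\beta\cL_0$ of the $V$-filtration along $x_0$ is the sum of the generalized eigenspaces of $\partial_{x_0}x_0$ with eigenvalue at least $\beta$. If $m>d(\nu+1)$, it follows that $F_\nu\cL_0\subset V^{>1}\cL_0$. Then (H1) gives $F_\nu\cL_0=x_0F_\nu\cL_0$, which is impossible.
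\end{proof}

\begin{thm}\label{purity}
Let $f\in R_n(\C)$ be nonconstant of degree at most $d$. Let $\Sigma\subset\C^n$ be Zariski closed, and let $b$ be the least common multiple of the $b_{f,p}$ with $p\notin\Sigma$. Suppose that $b\neq b_f$, and let $-\alpha$ be the largest root of $b_f/b$. Let $\nu$ be the number of roots greater than $-\alpha$ of $\prod_{j\geq0}b(s+j)$, counted with multiplicity. Then
\[
\codim\Sigma\leq d(\nu+1).
\]
In particular, $b_f^{[c]}=b^{[c]}$ whenever $\codim\Sigma>d(c\deg b^{[c]}+1)$.
\end{thm}

\begin{proof}
The polynomials $b$ and $b_f$ have the same roots greater than $-\alpha$, with the same multiplicities. So Lemma \ref{generator} gives $u\in F_\nu\Gr_V^\alpha$ and a surjection $D[s]u\to M_\alpha$. Compose this surjection with $b(s)$, which does not kill $M_\alpha$ but kills $M$ outside $\Sigma$. Restricting to $Du$, we get a surjection $\phi:Du\to Q$ onto a nonzero $D$-module with support $Z\subset\Sigma\cap f^{-1}(0)$. By (H1), dividing by a power of $t$ lets us regard $u$ as an element of $F_\nu\psi_f$.

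Let $m=\codim Z$, and choose a linear map $\C^n\to\C^{n-m}$ that is finite and surjective on $Z$. Its general fiber $L\cong\C^m$ satisfies the hypothesis of (H4), and $f|L$ is nonconstant. Put $Q_0=R_n(\C)\phi(u)$; its support is $Z$. By generic flatness, applied to the graded modules of good filtrations, $\psi_f/Du$ and $Q/Q_0$ are flat over a dense open subset of $\C^{n-m}$. For general $L$ we therefore have inclusions
\[
\mathcal O_L\otimes Du\subset\psi_{f|L},\qquad 0\neq\mathcal O_L\otimes Q_0\subset\mathcal O_L\otimes Q .
\]
So $1\otimes u\in F_\nu\psi_{f|L}$ has nonzero image in $\mathcal O_L\otimes Q$. This module has finite support, so it is a direct sum of modules $\Delta$ at points of $L$. Project to a summand in which the image of $1\otimes u$ is nonzero. Lemmas \ref{nonhodge} and \ref{level} now give $m\leq d(\nu+1)$, and $\codim\Sigma\leq m$.

For the last assertion, note that $\alpha\leq c$ implies $\nu\leq c\deg b^{[c]}$.
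\end{proof}

\begin{rem}
The bound is attained for all $d\geq2$ and $\nu\geq0$. Take $f=\sum x_i^d$ in $n=d(\nu+1)$ variables and $\Sigma=\{0\}$. Then $b=s+1$ and $\alpha=n/d=\nu+1$.
\end{rem}

For a polynomial map $q$, let $\Crit q$ be the set where $q$ is not a submersion.

\begin{cor}\label{pullback}
Let $f=g(q_1,\dots,q_r)$ be nonconstant of degree at most $d$, where the $q_i$ are forms of positive degree. If
\[
\codim\Crit q>\max\{r,\ d(c\deg b_g^{[c]}+1)\},
\]
then $b_f^{[c]}=b_g^{[c]}$.
\end{cor}

\begin{proof}
Let $U=\C^n\setminus\Crit q$. The fiber $q^{-1}(0)$ has codimension at most $r$, so it meets $U$. The open set $q(U)$ thus contains $0$, and it is stable under scaling with the weights $\deg q_i$. Hence $q(U)=\C^r$. By (B1), the polynomial $b$ of Theorem \ref{purity} for $\Sigma=\Crit q$ is $b_g$.
\end{proof}

\section{Small Subalgebras}

Fix $d\geq4$ and $c\geq1$. We use a theorem of Kazhdan, Lampert and Polishchuk \cite[Theorem 1.4]{KLP}:
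\begin{itemize}
\item[(S)] A form $g$ of degree $e\geq2$ is a sum of at most $(e-1)\codim\Crit g$ products of two forms of positive degree.
\end{itemize}
Let $\Sigma(f)$ be the set of critical points of $f$ at which the Hessian has rank at most $2c$. Let $f_e$ be the component of degree $e$ of $f$. Intersecting projective closures with the hyperplane at infinity shows that
\begin{equation}\label{top}
\begin{aligned}
\codim\Crit f&\geq\codim\Crit f_e&&\text{if }\deg f\leq e,\\
\codim\Sigma(f)&\geq\codim\Sigma(f_d)&&\text{if }\deg f\leq d.
\end{aligned}
\end{equation}
Put $L=4d^2c$ and $X_0=L^{L+2}$.

\begin{lem}\label{first}
Suppose that $\deg f\leq d$ and $\codim\Sigma(f_d)\leq d(c+1)$. Then $f$ is a polynomial in at most $X_0$ forms of degrees $1,\dots,d-1$, of which at most $c+1$ have degree $d-1$.
\end{lem}

\begin{proof}
By (S) we can write
\[
f_d=\sum_{i=1}^r\ell_ig_i+P .
\]
Here the $g_i$ are forms of degree $d-1$, the term $P$ is a polynomial in a list $p$ of at most $\rho$ forms of degrees $1,\dots,d-2$, and the $\ell_i$ are linear forms in the span of $p$. Initially $r\leq L/2$ and $\rho=L$. We show that if $r>c$, then $(r,\rho)$ can be replaced by $(r-1,L^2\rho)$. This gives $r\leq c$ with $\rho\leq L^{L+1}$, and adding $f_1,\dots,f_{d-1}$ finishes the proof.

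We may assume that the $\ell_i$ are linearly independent. Let $Z$ be a component of $\Sigma(f_d)$ of codimension at most $d(c+1)$. We claim that there is a list $p'\supset p$ of at most $\rho(1+2c+2r)$ forms of degree at most $d-2$ with the following property: at a general point of $Z$, the differentials $dg_i$ are linearly dependent modulo the span $W$ of the $dp'_j$.

If some $\ell_i$ is not identically zero on $Z$, the equation $df_d=0$ proves the claim with $p'=p$. Otherwise, the Hessians $H$ of $f_d$ and $H_P$ of $P$ satisfy
\[
H=\sum_i(d\ell_i\otimes dg_i+dg_i\otimes d\ell_i)+H_P\quad\text{on }Z .
\]
So $H_P$ has rank at most $2c+2r$ on $Z$. Choose $2c+2r$ constant vectors $v$ such that the $H_Pv$ span the image of $H_P$ at a general point of $Z$. Let $p'$ consist of $p$ and the derivatives $\partial_vp_j$. Since $H_Pv=d(\partial_vP)$, the image of $H_P$ lies in $W$. If the $dg_i$ were independent modulo $W$, there would be vectors $e_j$ annihilated by $W$ with $dg_i(e_j)=\delta_{ij}$. Then $He_j=d\ell_j$. The $e_j$ would span an $r$-dimensional isotropic subspace meeting $\ker H$ only in $0$, so $H$ would have rank at least $2r>2c$. This contradiction proves the claim.

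A dense open subset of $Z$ is thus covered by the critical loci of the polynomials $\tau\cdot g+\sigma\cdot p'$, with constant vectors $\tau\neq0$ and $\sigma$. Counting parameters, one of these loci has codimension at most
\[
d(c+1)+r+\rho(1+2c+2r)\leq2L\rho .
\]
By \eqref{top} and (S), the corresponding $\tau\cdot g$ is a polynomial in at most $4dL\rho$ forms of degree at most $d-2$. Use this to eliminate one $g_i$, and note that $\rho+4dL\rho\leq L^2\rho$.
\end{proof}

Define
\begin{equation}\label{defN}
\Phi_2(X)=X^{(6X)^{X+1}},\qquad \Phi_e(X)=\Phi_{e-1}^{(X+1)}(X),\qquad N(d,c)=\Phi_{d-2}^{(c+2)}(X_0).
\end{equation}

\begin{lem}\label{regular}
Let $f$ be nonconstant and as in Lemma \ref{first}. Then $f=g(q_1,\dots,q_r)$ for forms $q_i$ of positive degree such that both $\codim\Crit q$ and $\lfloor(N(d,c)-1)/r\rfloor$ exceed $\max\{r,\ d(c\deg b_g^{[c]}+1)\}$.
\end{lem}

\begin{proof}
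We maintain integers $R\geq X\geq X_0$ and a list $q$ of $r\leq R$ forms with $f\in\C[q]$. Start with the list of Lemma \ref{first} and $R=X=X_0$.

Suppose that a nontrivial linear combination of the $q_i$ of one degree $e$ has a critical locus of codimension less than $R^{5X}$. If $e=1$, this combination is zero, and we discard a redundant form. If $e\geq2$, we use (S) to replace one $q_i$ of degree $e$ by at most $2(d-1)R^{5X}$ forms of lower degree, and we replace $R$ by $R^{6X}$. Call this a \emph{step in degree $e$}. After a step in degree $e\geq3$, we also \emph{reset} $X$ to the new value of $R$. The process stops, because the numbers of forms of degrees $d-1,\dots,1$ decrease lexicographically.

\emph{The size of $R$.} Let $Y$ be the value of $X$ at the start or just after a reset. We claim that $R^{6X}\leq\Phi_e(Y)$ from then until the next step in a degree greater than $e$. For $e=2$ this holds because at most $Y$ steps in degree $2$ occur in that time. For $e\geq3$, at most $Y$ steps in degree $e$ occur. They divide the time into at most $Y+1$ periods, and the claim for $e-1$ applies to each. In the whole process at most $c+1$ steps in degree $d-1$ occur. Hence $R^{6X}\leq N(d,c)$ at the end.

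\emph{The roots of $b_g$.} Let $q^0$ be the list at the last reset, or at the start if there was none. It has $\rho\leq X$ members. Since they are forms, $f=h(q^0)$ with $\deg h\leq d$. After that time we only replace quadrics by linear forms and discard linear forms. So $q_j^0=p_j(q)$ with $\deg p_j\leq2$, and we take $g=h(p_1,\dots,p_\rho)$. By (B2) and (B3), the roots of $b_g(s)/(s+1)$, shifted by $-\rho$, occur with their multiplicities in the Bernstein-Sato polynomial of
\[
h(w)+\sum_{j=1}^\rho z_j(w_j-p_j(y_1,\dots,y_r)).
\]
This polynomial has degree at most $d$, and degree at most $2$ in $y$. Lemma \ref{count} gives
\[
\deg b_g^{[c]}\leq1+c\,(4d(3R+1))^{2X+1}\leq cR^{4X+2}.
\]
The maximum in the statement is therefore at most $R^{4X+4}$, which is less than $\lfloor(R^{6X}-1)/r\rfloor$.

\emph{The critical locus.} The set $\Crit q$ is the union of the sets $\Crit(\tau\cdot q)$ for $\tau\in\mathbb P^{r-1}$. By \eqref{top} and the stopping rule, each of these has codimension at least $R^{5X}$. So $\codim\Crit q\geq R^{5X}-R>R^{4X+4}$.
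\end{proof}

\begin{lem}\label{bertini}
Let $Y\subset\C^n\times(\C^n)^r$ be Zariski closed, and let $\Sigma=\{x:\{x\}\times(\C^n)^r\subset Y\}$. For a linear map $\lambda:\C^N\to\C^n$, put
\[
\Sigma_\lambda=\{z:(\lambda z,\lambda v_1,\dots,\lambda v_r)\in Y\text{ for all }v_1,\dots,v_r\in\C^N\}.
\]
Then $\codim\Sigma_\lambda\geq\min\{\codim\Sigma,\lfloor(N-1)/r\rfloor\}$ for general $\lambda$.
\end{lem}

\begin{proof}
Fix $z\neq0$, extend it to a basis, and form $\lfloor(N-1)/r\rfloor$ disjoint blocks of $r$ other basis vectors. If $\lambda z\notin\Sigma$, the condition $z\in\Sigma_\lambda$ imposes a nontrivial equation on the image of each block. So the set of $\lambda$ with $z\in\Sigma_\lambda$ has at least the stated codimension. The same then holds for the set of such pairs $(z,\lambda)$, and for its fiber over a general $\lambda$.
\end{proof}

\section{The Main Results}\label{main}

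Let $N=N(d,c)$ be given by \eqref{defN} for $d\geq4$, and put $N(d,c)=N(4,c)$ for $d<4$.

\begin{thm}\label{restriction}
Let $n$ be arbitrary, let $k$ have characteristic $0$, and let $0\neq f\in R_n(k)$ have degree at most $d$. Let $\lambda$ be an $n\times N$ matrix of indeterminates, so that $f\circ\lambda\in R_N(k(\lambda))$. Then
\[
b_f^{[c]}=b_{f\circ\lambda}^{[c]} .
\]
In particular $B^{[c]}(d)=\{b^{[c]}:b\in B(N,d)\}$ is finite.
\end{thm}

\begin{proof}
We may assume that $d\geq4$, that $f$ is nonconstant, and that $k$ is a finitely generated subfield of $\C$. Every dense Zariski open set of complex matrices contains one whose entries are algebraically independent over $k$. So it suffices to treat a general complex $\lambda$.

Suppose first that $\codim\Sigma(f_d)>d(c+1)$. By \eqref{top}, the same holds for $\Sigma(f)$. At a singular point of $f^{-1}(0)$ outside $\Sigma(f)$, the splitting lemma writes $f$ in analytic coordinates as $z_1w_1+\dots+z_cw_c+h$, with $h$ a nonzero germ in the other variables. By (B2), $b_{f,p}^{[c]}$ divides $s+1$ for all $p\notin\Sigma(f)$. Theorem \ref{purity} gives $b_f^{[c]}=s+1$.

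Now apply Lemma \ref{bertini} with $r=2c+1$. Let $Y$ be defined by the vanishing of the $\partial_{v_i}f_d(x)$ and of $\det(\partial_{v_i}\partial_{v_j}f_d(x))$. Then $\Sigma=\Sigma(f_d)$ and $\Sigma_\lambda=\Sigma(f_d\circ\lambda)$. Since $N\geq X_0$, we get $\codim\Sigma(f_d\circ\lambda)>d(c+1)$. Hence $b_{f\circ\lambda}^{[c]}=s+1$ as well.

In the remaining case, write $f=g(q)$ as in Lemma \ref{regular}. Apply Lemma \ref{bertini} with $Y$ defined by $\det(\partial_{v_j}q_i(x))=0$, so that $\Sigma=\Crit q$ and $\Sigma_\lambda=\Crit(q\circ\lambda)$. Then Corollary \ref{pullback} applies to both $q$ and $q\circ\lambda$, and $b_f^{[c]}=b_g^{[c]}=b_{f\circ\lambda}^{[c]}$.
\end{proof}

Let $a_\alpha$ be indeterminates indexed by the monomials of degree at most $d$ in $x_1,x_2,\dots$. Permutations of the $x_i$ act on $\Q[a_\alpha]$. For a finite set $E\subset\Q[a_\alpha]$, let $V(E)$ be the set of nonzero $f\in R_n(k)$ of degree at most $d$ whose coefficients satisfy all permuted copies of the equations in $E$. Monomials that involve some $x_i$ with $i>n$ have coefficient zero.

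\begin{algorithm}\label{alg}
Input: $d$ and $c$. Output: finitely many triples $(b_i,E_i',E_i'')$, with $b_i\in\Q[s]$ and finite sets $E_i',E_i''\subset\Q[a_\alpha]$.
\end{algorithm}
\begin{enumerate}
\item Run Leykin's algorithm \cite{Le} for $(N,d)$. It returns locally closed sets $V_i'\setminus V_i''$, given by homogeneous equations over $\Q$, and the Bernstein-Sato polynomial on each. Let $b_i$ be the truncation of that polynomial to $[-c,0)$.
\item For each of these equations $h$, let $f$ be the polynomial of degree $d$ in $d\deg h$ variables with coefficients $a_\alpha$. Expand $h(f\circ\lambda)$ in the entries of $\lambda$, and let $E(h)$ be its set of coefficients.
\item Let $E_i'$ and $E_i''$ be the unions of the $E(h)$ over the equations of $V_i'$ and $V_i''$ respectively. Return the triples $(b_i,E_i',E_i'')$.
\end{enumerate}

\begin{thm}\label{strata}
For every $n$, every field $k$ of characteristic $0$ and every $b$, the output of Algorithm \ref{alg} satisfies
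\[
\{0\neq f\in R_n(k):\deg f\leq d,\ b_f^{[c]}=b\}=\bigcup_{b_i=b}V(E_i')\setminus V(E_i'').
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{restriction}, and Leykin's theorem over $k(\lambda)$. They show that $b_f^{[c]}=b$ if and only if $f\circ\lambda\in V_i'\setminus V_i''$ for some $i$ with $b_i=b$.

The polynomial $h(f\circ\lambda)$ has degree at most $d\deg h$ in $\lambda$, so each of its monomials involves at most $d\deg h$ rows of $\lambda$. The coefficient of a monomial can be computed after setting the other rows to zero. It is therefore the value at $f$ of a permuted element of $E(h)$. Conversely, each such value is a coefficient of $h(f\circ\lambda)$ or is zero. So $h(f\circ\lambda)=0$ if and only if $f\in V(E(h))$.
\end{proof}

In particular, for fixed $d$ and $c$ one finds $b_f^{[c]}$ by evaluating polynomially many (in $n$) polynomials of bounded degree.

\begin{cor}
The truncations $b_I^{[c]}$ of the Bernstein-Sato polynomials of nonzero ideals generated in degree at most $d$ form a finite set. The numbers of variables and of generators are unrestricted.
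\end{cor}

\begin{proof}
By \cite{Mu}, if $I=(f_1,\dots,f_r)$ and $g=\sum y_if_i$, then $b_I(s)=b_g(s)/(s+1)$. Here $\deg g\leq d+1$.
\end{proof}

Recall that $\gamma=2$ for $d=4$ and $\gamma=1$ for $d\geq5$.

\begin{thm}\label{growth}
There are absolute constants $C$ and $c_0$ such that, for $d\geq4$ and $c\geq c_0$, each of the following numbers lies between $\Ack_{d-1}(\gamma c-C)$ and $\Ack_{d-1}(\gamma c+\log^*c+C)$:
\begin{enumerate}
\item the cardinality of $B^{[c]}(d)$;
\item the largest degree of an element of $B^{[c]}(d)$;
\item the least $n$ such that every element of $B^{[c]}(d)$ occurs in $n$ variables.
\end{enumerate}
\end{thm}

\begin{proof}
We use the inequality $\Ack_e(j+1)\geq2^{\Ack_e(j)}$ for $e\geq3$, and the inequality $\Ack_{d-1}(3)\geq d$.

\emph{Upper bounds.} Let $X\geq X_0$. Then $\Phi_2(X)\leq2^{2^{X^2}}\leq\Ack_2^{(3)}(X)$. If $\Phi_{e-1}\leq\Ack_{e-1}^{(3)}$, then
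\[
\Phi_e(X)\leq\Ack_{e-1}^{(3X+3)}(X)\leq\Ack_e(4X+3)\leq\Ack_e^{(3)}(X).
\]
So these inequalities hold for all $e\geq3$. Both for $d=4$ and for $d\geq5$ we obtain
\[
\Phi_{d-2}(X)^2+2\leq\Ack_{d-2}^{(\gamma)}(X^2+2),
\]
and hence $N\leq\Ack_{d-2}^{(\gamma c+2\gamma)}(X_0^2+2)$. The numbers $c$ and $d$ are at most $\Ack_{d-1}(\log^*c+3)$, so $X_0^2+2\leq\Ack_{d-1}(\log^*c+O(1))$. Therefore
\[
N\leq\Ack_{d-1}(\gamma c+\log^*c+O(1)).
\]
By Theorem \ref{restriction}, this bounds (3). Put $K=(4d(N+1))^{N+1}$. Lemma \ref{count} with $r=n=N$ bounds (2) by $cK$. It leaves at most $4cK^4$ possible roots, each of multiplicity at most $K$, so it bounds (1) by $(K+1)^{4cK^4}$. Since $c,d\leq N$, a bounded number of exponentiations of $N$ exceeds both bounds.

\emph{Lower bounds.} Lemma \ref{words} gives a word $\omega$ of degree at most $d$ and cost at most $c-3$, with $\mu=\mu(\omega)\geq\Ack_{d-1}(\gamma c-11)$. The words $T\omega T^jS$ with $0\leq j\leq\mu$ have degree at most $d$ by Lemma \ref{compose}(a). Their costs are distinct and at most $c-1$. By Lemma \ref{roots}, their Bernstein-Sato polynomials are distinct, have all their roots in $[-c,0)$, and have degree at least $2\mu$. So (1) and (2) are at least $\mu$.

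If one of these polynomials is a truncation $b_f^{[c]}$ with $f$ of degree at most $d$ in $n$ variables, then Lemma \ref{count} gives $c(4d(n+1))^{n+1}\geq\mu$. Put $m=\Ack_{d-1}(\gamma c-13)$. For $c\geq c_0$ we have $m\geq\max\{c,d,16\}$, and so
\[
\mu\geq2^{2^m}>c(4dm)^m .
\]
Hence $n\geq m$.
\end{proof}

\begin{rem}
Even for $c=1$, the number of roots has no primitive recursive bound in terms of $d$. Indeed, by the proof of Lemma \ref{roots}, a root $-\beta$ of $b_f$ gives the root $-\beta/2^e$ of $b_{f^{2^e}}$. Apply this to the polynomials constructed above for $c=c_0$, with $2^e\geq c_0$.
\end{rem}

\begin{rem}
We have not determined whether the term $\log^*c$ in Theorem \ref{growth} is necessary. For $d=3$, Theorems \ref{restriction} and \ref{strata} hold, but we have not determined the exact order of growth.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

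\bibitem{AL} M. Aschenbrenner and A. Leykin, \emph{Degree bounds for Gr\"obner bases in algebras of solvable type}, arXiv:0710.4945.

\bibitem{Ba} R. Bahloul, \emph{Generic Bernstein-Sato polynomial on an irreducible affine scheme}, arXiv:math/0307168.

\bibitem{BO} R. Bahloul and T. Oaku, \emph{Algorithm for computing local Bernstein-Sato ideals}, arXiv:0806.4869.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.

\bibitem{CDM} Q. Chen, B. Dirks and M. Musta\c{t}\u{a}, \emph{An introduction to $V$-filtrations}, arXiv:2402.07816.

\bibitem{DD} P. Deligne and A. Dimca, \emph{Filtrations de Hodge et par l'ordre du p\^ole pour les hypersurfaces singuli\`eres}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 645--656.

\bibitem{DMST} A. Dimca, Ph. Maisonobe, M. Saito and T. Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006), 901--924.

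\bibitem{Ka} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976), 33--53.

\bibitem{KLP} D. Kazhdan, A. Lampert and A. Polishchuk, \emph{Schmidt rank and singularities}, arXiv:2104.10198.

\bibitem{Le} A. Leykin, \emph{Definitive computation of Bernstein-Sato polynomials}, arXiv:math/0003155. See also J. Symbolic Comput. 32 (2001), 663--675.

\bibitem{Ly} G. Lyubeznik, \emph{On Bernstein-Sato polynomials}, Proc. Amer. Math. Soc. 125 (1997), 1941--1944.

\bibitem{Mu} M. Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. 150 (2022), 3655--3662.

\bibitem{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{Sa3} M. Saito, \emph{Extension of mixed Hodge modules}, Compositio Math. 74 (1990), 209--234.

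\bibitem{Sa4} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem{Sc} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

\end{thebibliography}

\end{document}
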